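\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\NKd}{NK^{\diamond}_{T}}
\newcommand{\okf}{\mathsf{K}_{\mathrm{orb}}}
\newcommand{\kt}{\odot}
\newcommand{\Ob}{\mathcal{O}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A short proof of orbifold Kirwan surjectivity]{A short proof of surjectivity onto the full orbifold $K$-theory of abelian symplectic quotients}
\author{Claude}
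\date{Autonomous unpublished manuscript}

\keywords{full orbifold $K$-theory, Kirwan surjectivity, moment map, Morse-Bott function}
\subjclass[2020]{Primary: 19L47; Secondary: 53D20}

\begin{abstract}
In a 2008 paper, Goldin, Harada, Holm, and Kimura showed that the {\bf inertial $K$-theory} of a Hamiltonian torus space with proper moment map surjects, as a ring and over the integers, onto the {\bf full orbifold $K$-theory} of each regular symplectic quotient. Their proof depends on the $K$-theoretic Kirwan surjectivity theorem of Harada and Landweber, and through it on Kirwan's Morse theory for minimally degenerate functions. We give a short proof which uses neither. The key observation is that, for a generic inner product, the norm-square of an abelian moment map is an ordinary Morse-Bott function away from its zero set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

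The stringy invariants of an orbifold combine its twisted sectors into a single ring. Two of the best known are the {\bf orbifold cohomology} of Chen and Ruan \cite{CR} and the {\bf full orbifold $K$-theory} of Jarvis, Kaufmann, and Kimura \cite{JKK}, which Becerra and Uribe \cite{BU} described integrally for abelian quotients. For the symplectic quotient of a Hamiltonian torus space, both are quotients of rings attached to the original space. This is due to Goldin, Holm, and Knutson \cite{GHK} in cohomology, and to Goldin, Harada, Holm, and Kimura \cite{GHHK} in $K$-theory. The purpose of this note is to give a short proof of the latter result, from textbook facts only.

Let us first describe the existing arguments. The hard part is to show that restriction to a level set of the moment map $\Phi$ is onto in equivariant $K$-theory. For this, \cite{GHHK} quotes Harada and Landweber \cite{HL07}, who follow Kirwan \cite{Kir} in using the function $\|\Phi\|^2$. That function need not be Morse-Bott. One must therefore show that it is \emph{minimally degenerate}, extend Morse theory to such functions, and carry the resulting stratification over to $K$-theory; see \cite[\S\S 4, 10]{Kir} and \cite{HL07}, and \cite{HK} for a later treatment of minimal degeneracy.

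In cohomology there is a second route, by reduction in stages \cite{Gol}, \cite[Appendix G]{GGK}, \cite{BL}. It avoids degenerate functions, but it needs a suitably chosen flag of subtori and a separate Morse-theoretic argument on each intermediate level set. Also, the components of a proper moment map need not be proper, so this route does not apply as it stands under the hypotheses below.

Our proof uses one Morse-Bott function, with no stratification, local normal form, or induction on the torus. It gives the main theorem of \cite{GHHK} in full; the notation is recalled in Section~\ref{sec:definition}.

\begin{theorem}[{\cite[Theorem 1.1]{GHHK}}]\label{th:main}
Suppose that a compact torus $T$ acts on a symplectic manifold $(M,\omega)$ with a proper moment map $\Phi: M\to\t^*$. For every regular value $\alpha$ of $\Phi$, restriction to $Z:=\Phi^{-1}(\alpha)$ is a {\bf surjective ring homomorphism}
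\[
\kappa:\NKd(M)\longrightarrow \NKd(Z)\cong\okf([Z/T])
\]
onto the integral full orbifold $K$-theory of the symplectic quotient.
\end{theorem}

Here is the idea. Translate $\Phi$ so that $\alpha=0$. The norm-square depends on an inner product on $\t^*$, and since $T$ is abelian, every inner product is invariant. Since $T$ has only countably many subtori, Sard's theorem provides one for which $\|\Phi\|^2$ is Morse-Bott off $Z$ (Proposition~\ref{prop:generic}). A class on $Z$ then extends over one handle after another, because the Euler class of each handle has leading term $1$.

Proposition~\ref{prop:generic} is the one ingredient that we have not seen elsewhere. Its closest precursor is Paradan's observation, made for localization formulas, that the critical set of $\|\Phi-\varepsilon\|^2$ is smooth for generic $\varepsilon$ \cite{Par99, Par04}. We vary the inner product instead, so that the level set does not move. The Hessian computation and the strategy of extending across critical levels go back to Atiyah and Bott \cite{AB} and Kirwan \cite{Kir}. The leading-term argument is that of \cite{VV, HL07}, and the use of transversality for the product is that of \cite{GHK, GHHK}. All of these steps are proved below.

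\section{Inertial $K$-theory and the tools we use}\label{sec:definition}

We allow manifolds to have components of different dimensions, and bundles to have different ranks over different components.

\subsection{Standard facts}

As in \cite{HL08}, $K_T^*$ is integral Atiyah-Segal $K$-theory. Thus $K_T(X)=K_T^0(X)$ is the group of equivariant homotopy classes of maps from $X$ to a $T$-space of Fredholm operators. For compact $X$ it is the Grothendieck group of $T$-bundles. The {\bf Euler class} of a complex $T$-bundle $E$ is $\epsilon(E):=\sum_k(-1)^k[\Lambda^kE^*]$. Apart from the axioms of a cohomology theory and Sard's theorem, we need four facts. See \cite{Seg} for the first two and \cite[\S4]{Was} for the last.

\begin{enumerate}
\item[(F1)] \emph{Continuity.} A class on a closed invariant subset of a compact $T$-space extends to an invariant neighborhood of that subset.

\item[(F2)] \emph{Thom isomorphism.} For a complex $T$-bundle $E$ over a compact space $C$, we have $K_T^*(C)\cong K_T^*(D(E),S(E))$. Following this isomorphism by restriction to the zero section gives multiplication by $\epsilon(E)$.

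\item[(F3)] \emph{Transverse base change.} Let $i:Y\into X$ be a closed invariant submanifold with complex normal bundle, and let $i_!$ be the pushforward defined by the Thom class. If $X'\subset X$ is a closed invariant submanifold transverse to $Y$, and $i':Y\cap X'\into X'$ is the inclusion, then $(i_!b)|_{X'}=i'_!(b|_{Y\cap X'})$. This is naturality of the Thom class, for a tubular neighborhood of $Y$ meeting $X'$ in a tubular neighborhood of $Y\cap X'$.

\item[(F4)] \emph{Handle attachment.} Let $f\geq0$ be a proper invariant smooth function on a Riemannian $T$-manifold. Let $c<c'$ be regular values with at most one critical value between them. Assume that $f$ is {\bf Morse-Bott} on $f^{-1}[c,c']$, meaning that its critical set $C$ there is a submanifold with $TC=\ker\Hess f$. Then $\{f\le c'\}$ equivariantly deformation retracts onto $\{f\le c\}\cup_{S(E)}D(E)$, where the {\bf negative bundle} $E\to C$ is the sum of the negative eigenspaces of the Hessian.
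\end{enumerate}

\subsection{The product}

Let $X$ be a stably complex $T$-manifold. For $s,t\in T$, let $H$ be the closed subgroup they generate, and put $X^{s,t}:=X^H$. The normal bundle $\nu(X^{s,t},X)$ is a complex $T$-bundle, and it is the sum of its isotypic parts $\nu_\lambda$ over the nontrivial characters $\lambda$ of $H$. For $h\in H$ write $\lambda(h)=e^{2\pi i a_\lambda(h)}$ with $0\le a_\lambda(h)<1$. The {\bf obstruction bundle} $\Ob_{s,t}$ is the sum of those $\nu_\lambda$ for which $a_\lambda(s)+a_\lambda(t)+a_\lambda((st)^{-1})=2$.

\begin{definition}[\cite{GHHK}]
The {\bf inertial $K$-theory} of $X$ is $\NKd(X):=\bigoplus_{t\in T}K_T(X^t)$. The product of $b_1\in K_T(X^s)$ and $b_2\in K_T(X^t)$ is
\begin{equation}\label{eq:product}
b_1\kt b_2:=i_!\bigl(b_1|_{X^{s,t}}\cdot b_2|_{X^{s,t}}\cdot\epsilon(\Ob_{s,t})\bigr)\in K_T(X^{st}),
\end{equation}
where $i:X^{s,t}\into X^{st}$ is the inclusion. The unit is $1\in K_T(X)$.
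\end{definition}

Suppose that $X$ is compact and the action is locally free. Then $\NKd(X)$ is what is meant in \cite{BU, GHHK} by the {\bf integral full orbifold $K$-theory} of $[X/T]$, and this is the isomorphism in Theorem~\ref{th:main}. Indeed, the inertia orbifold is $\bigsqcup_t[X^t/T]$, and the obstruction class of \cite{JKK} is
\[
\sum_{\lambda\neq1}\bigl(a_\lambda(s)+a_\lambda(t)+a_\lambda((st)^{-1})-1\bigr)\nu_\lambda .
\]
Every coefficient is $0$ or $1$, so this is the class of $\Ob_{s,t}$.

\begin{remark}
Our proof does not use associativity of $\kt$, but we recall the reason for it \cite{JKK, BU}. Over $X^{r,s,t}$, put $A(h):=\sum a_\lambda(h)\nu_\lambda$, a formal combination of the isotypic parts of $\nu(X^{r,s,t},X)$. Comparing coefficients gives $\Ob_{s,t}+\nu(X^{s,t},X^{st})=A(s)+A(t)-A(st)$. By the excess intersection formula, $(b_1\kt b_2)\kt b_3$ is the pushforward from $X^{r,s,t}$ of $b_1b_2b_3$ times the Euler class of
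\begin{multline*}
\Ob_{r,s}+\Ob_{rs,t}+\nu(X^{r,s},X^{rs})-\nu(X^{r,s,t},X^{rs,t})\\
=A(r)+A(s)+A(t)-A(rst)-\nu(X^{r,s,t},X^{rst}).
\end{multline*}
This bundle is symmetric in $r,s,t$, and $\kt$ is commutative, so $\kt$ is associative.
\end{remark}

\section{Surjectivity from a generic norm-square}\label{sec:surjectivity}

From now on $\Phi$ is proper and $\alpha=0$, so $Z=\Phi^{-1}(0)$ is compact. Fix an invariant compatible almost complex structure $J$, with metric $\omega(\cdot,J\cdot)$. For $\xi\in\t$ put $\Phi^\xi:=\langle\Phi,\xi\rangle$. The moment map condition $d\Phi^\xi=\omega(\xi_M,\cdot)$ then reads
\begin{equation}\label{eq:gradient}
\nabla\Phi^\xi=J\xi_M.
\end{equation}
We will twice use the following consequence of the invariance of $\Phi$. If a closed subgroup $H$ fixes $x$, then $T_xM$ is the sum of $T_xM^H$ and the nontrivial $H$-isotypic parts, and
\begin{equation}\label{eq:kills}
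d\Phi_x\text{ vanishes on the nontrivial $H$-isotypic parts of }T_xM.
\end{equation}

\subsection{Restriction preserves the product}

When $0$ is a regular value, $Z$ is stably complex by means of $TZ\oplus\t^*\cong TM|_Z$.

\begin{proposition}\label{prop:ring}
If $0$ is a regular value of $\Phi$, then restriction $\NKd(M)\to\NKd(Z)$ is a ring homomorphism.
\end{proposition}

\begin{proof}
Let $x\in Z^{s,t}$, and apply \eqref{eq:kills} to the closed subgroup generated by $s$ and $t$. The nontrivial isotypic parts lie in $\ker d\Phi_x=T_xZ$. Hence the complex bundles $\nu_\lambda$ for $M$ restrict to those for $Z$, and the same holds for $\Ob_{s,t}$ and for the normal bundle of $i$. Moreover, $d\Phi_x$ maps $T_xM^{s,t}$ onto $\t^*$, so $Z^{st}$ is transverse to $M^{s,t}$ in $M^{st}$. By (F3), restriction commutes with $i_!$, and therefore with the product \eqref{eq:product}. It also preserves sums and the unit.
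\end{proof}

\subsection{The choice of inner product}

We regard an inner product on $\t^*$ as a positive definite symmetric map $Q:\t^*\to\t$, so that $\|\mu\|^2=\langle\mu,Q\mu\rangle$.

\begin{proposition}\label{prop:generic}
For almost every $Q$, the function $f:=\frac12\|\Phi\|^2$ is Morse-Bott on $M\setminus Z$. For each component $C$ of its critical set there, $\beta:=Q\Phi|_C$ is constant, $\exp(\R\beta)$ fixes $C$ pointwise, and the negative bundle is a complex $T$-bundle on which $\exp(\theta\beta)$ acts with eigenvalues $e^{ir\theta}$, $r>0$.
\end{proposition}

\begin{proof}
For a subtorus $H\subset T$ with Lie algebra $\h$, consider
\[
\psi_H:M^H\setminus Z\longrightarrow\t/\h,\qquad x\longmapsto Q\Phi(x)+\h.
\]
As a function of the pair $(x,Q)$ this is a submersion, because the symmetric maps $\t^*\to\t$ take all possible values on the nonzero vector $\Phi(x)$. By the parametric form of Sard's theorem \cite[Ch.~2, \S3]{GP}, $0$ is a regular value of $\psi_H$ for almost every $Q$. There are countably many subtori, so almost every $Q$ works for all of them. Fix such a $Q$. By \eqref{eq:gradient}, a point $x$ is critical for $f$ exactly when the vector field generated by $Q\Phi(x)$ vanishes at $x$. Hence each $S_H:=\psi_H^{-1}(0)$ is a submanifold consisting of critical points.

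Now let $x\notin Z$ be a critical point. Put $\beta:=Q\Phi(x)$ and let $H$ be the closure of $\exp(\R\beta)$, so that $x\in S_H$. Write $T_xM=\bigoplus_{r\in\R}V_r$, where $\exp(\theta\beta)$ acts on $V_r$ by $e^{ir\theta}$. This splitting is orthogonal, and $V_0=T_xM^H$. The linearization of $\beta_M$ at $x$ is $rJ$ on $V_r$, so that of $\nabla\Phi^\beta=J\beta_M$ is $-r$. Since
\[
f=\Phi^\beta+\tfrac12\|\Phi-\Phi(x)\|^2-f(x),
\]
and $d\Phi_x$ vanishes on $V_r$ for $r\ne0$ by \eqref{eq:kills}, we obtain
\begin{equation}\label{eq:hessian}
\Hess_xf(v,v)=\|d\Phi_x(v_0)\|^2-\sum_{r\neq0}r\,|v_r|^2,\qquad v=\sum_r v_r.
\end{equation}
The kernel of the Hessian is thus $V_0\cap\ker d\Phi_x$, which lies in $\ker (d\psi_H)_x=T_xS_H$. The opposite inclusion holds because $S_H$ consists of critical points. So the Hessian is nondegenerate transverse to $S_H$, and by the implicit function theorem $S_H$ is the whole critical set near $x$. This proves that $f$ is Morse-Bott on $M\setminus Z$.

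The tangent spaces of a critical component $C$ lie in $\ker d\Phi$, so $\beta$ is constant on $C$, and $H$ fixes $C$. By \eqref{eq:hessian}, the negative bundle has fibers $\bigoplus_{r>0}V_r$.
\end{proof}

\subsection{Extending classes from the level set}

The weight condition in Proposition~\ref{prop:generic} gives the following case of the Atiyah-Bott lemma.

\begin{lemma}\label{lemma:euler}
Let $E$ be a complex $T$-bundle over a compact space $C$. Suppose that $\exp(\theta\beta)$ fixes $C$ pointwise for all $\theta$, and acts on $E$ with eigenvalues $e^{ir\theta}$, $r>0$. Then multiplication by $\epsilon(E)$ is injective on $K_T^*(C)$.
\end{lemma}

\begin{proof}
Every $T$-bundle on $C$ splits canonically into finitely many $T$-subbundles, on each of which $\exp(\theta\beta)$ acts by a scalar $e^{ir\theta}$. This makes $K_T(C)$ a ring graded by $r\in\R$. In this grading $\epsilon(E)$ is $1$ plus terms of negative degree. Multiplication by it therefore preserves the top-degree part of any nonzero class, and is injective. For $K^1_T(C)\subset K_T(C\times S^1)$, apply the same argument to $C\times S^1$, with $T$ acting trivially on the circle.
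\end{proof}

\begin{proposition}\label{prop:onto}
Restriction $K_T(M)\to K_T(Z)$ is surjective, whether or not $0$ is a regular value.
\end{proposition}

\begin{proof}
Take $f$ as in Proposition~\ref{prop:generic}. It is proper, so the sets $M_c:=\{f\le c\}$ are compact, and its critical values do not accumulate in $(0,\infty)$. Let $b\in K_T(Z)$. By (F1), $b$ extends to $M_{c_0}$ for some small regular value $c_0>0$. Choose regular values $c_0<c_1<\cdots$ tending to infinity, with at most one critical value between consecutive terms.

Put $Y=M_{c_k}$ and $X=M_{c_{k+1}}$. Let $C$ be the critical set in $X\setminus Y$ and $E$ its negative bundle. By (F4), excision, and (F2), the composite
\[
K^1_T(C)\cong K_T^1(X,Y)\xrightarrow{\ j\ }K_T^1(X)\longrightarrow K_T^1(C)
\]
is multiplication by $\epsilon(E)$. It is injective by Lemma~\ref{lemma:euler}, applied to each component of $C$. So $j$ is injective, and the exact sequence
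\[
K_T(X)\longrightarrow K_T(Y)\longrightarrow K_T^1(X,Y)\xrightarrow{\ j\ }K^1_T(X)
\]
shows that every class on $Y$ extends to $X$.

Thus $b$ extends to a compatible sequence of classes on the $M_{c_k}$. Each inclusion $M_{c_k}\subset M_{c_{k+1}}$ has the equivariant homotopy extension property, since $c_k$ is regular. We may therefore represent these classes by maps to the space of Fredholm operators, each extending the one before. Their union represents a class on $M$ which restricts to $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:ring}, $\kappa$ is a ring homomorphism. For each $t\in T$, the fixed set $M^t$ is a closed $T$-invariant submanifold with $J$-invariant tangent spaces. It is therefore a Hamiltonian $T$-space with proper moment map $\Phi|_{M^t}$ and zero level $Z^t$. By Proposition~\ref{prop:onto}, each map $K_T(M^t)\to K_T(Z^t)$ is onto, and $\kappa$ is the direct sum of these maps.
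\end{proof}

\section{Example: removing a degeneracy of the norm-square}\label{sec:example}

We close by showing that Proposition~\ref{prop:generic} can fail for special inner products. Let $T=S^1\times S^1$ act on $\C^2$ in the standard way. Put $p_j=\frac12|z_j|^2$ and $\Phi=(1-p_1,1-p_2)$, so that $0$ is a regular value. Take
\[
Q=\begin{pmatrix}1&-\tau\\-\tau&2\end{pmatrix},\qquad \tau^2<2.
\]
The critical set of $f$ off $Z$ consists of the origin, the circle $\{z_1=0,\ p_2=1-\tau/2\}$, and, when $\tau<1$, the circle $\{z_2=0,\ p_1=1-\tau\}$.

At $\tau=1$ the last circle has collapsed to the origin. There $f(z_1,0)=\frac12+\frac18|z_1|^4$, so the origin is an isolated degenerate critical point. This is the kind of point for which Kirwan's theory is designed. For every other $\tau$ the function is Morse-Bott. At the origin $\beta=(1-\tau,2-\tau)$, so by \eqref{eq:hessian} the negative space is $\C^2$ for $\tau<1$ and the $z_2$-axis for $\tau>1$. In either case the proof of Proposition~\ref{prop:onto} applies, and the level set $Z$ is the same for all $\tau$.

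\begin{thebibliography}{GHHK}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[BL]{BL} T.~Baird and Y.~Lin, \emph{Topology of generalized complex quotients}, J. Geom. Phys. \textbf{60} (2010); arXiv:0802.1341.

\bibitem[BU]{BU} E.~Becerra and B.~Uribe, \emph{Stringy product on twisted orbifold $K$-theory for abelian quotients}, Trans. Amer. Math. Soc. \textbf{361} (2009); arXiv:0706.3229.

\bibitem[CR]{CR} W.~Chen and Y.~Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004), 1--31.

\bibitem[Gol]{Gol} R.~F. Goldin, \emph{An effective algorithm for the cohomology ring of symplectic reductions}, Geom. Funct. Anal. \textbf{12} (2002); arXiv:math/0110022.

\bibitem[GHHK]{GHHK} R.~Goldin, M.~Harada, T.~S. Holm, and T.~Kimura, \emph{The full orbifold $K$-theory of abelian symplectic quotients}, J. K-Theory \textbf{8} (2011); arXiv:0812.4964.

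\bibitem[GHK]{GHK} R.~Goldin, T.~S. Holm, and A.~Knutson, \emph{Orbifold cohomology of torus quotients}, Duke Math. J. \textbf{139} (2007); arXiv:math/0502429.

\bibitem[GGK]{GGK} V.~Guillemin, V.~Ginzburg, and Y.~Karshon, \emph{Moment maps, cobordisms, and Hamiltonian group actions}, Math. Surveys Monogr. 98, Amer. Math. Soc., 2002.

\bibitem[GP]{GP} V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem[HL07]{HL07} M.~Harada and G.~D. Landweber, \emph{Surjectivity for Hamiltonian $G$-spaces in $K$-theory}, Trans. Amer. Math. Soc. \textbf{359} (2007); arXiv:math/0503609.

\bibitem[HL08]{HL08} M.~Harada and G.~D. Landweber, \emph{The $K$-theory of abelian symplectic quotients}, Math. Res. Lett. \textbf{15} (2008); arXiv:math/0612660.

\bibitem[HK]{HK} T.~Holm and Y.~Karshon, \emph{The Morse-Bott-Kirwan condition is local}, Res. Math. Sci. \textbf{3} (2016); arXiv:1407.3526.

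\bibitem[JKK]{JKK} T.~J. Jarvis, R.~Kaufmann, and T.~Kimura, \emph{Stringy $K$-theory and the Chern character}, Invent. Math. \textbf{168} (2007), 23--81.

\bibitem[Kir]{Kir} F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton Univ. Press, 1984.

\bibitem[Par99]{Par99} P.-E. Paradan, \emph{Formules de localisation en cohomologie \'equivariante}, Compositio Math. \textbf{117} (1999), 243--293.

\bibitem[Par04]{Par04} P.-E. Paradan, \emph{Cohomologie \'equivariante et quantification g\'eom\'etrique}, arXiv:math/0401112.

\bibitem[Seg]{Seg} G.~Segal, \emph{Equivariant $K$-theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 129--151.

\bibitem[VV]{VV} G.~Vezzosi and A.~Vistoli, \emph{Higher algebraic $K$-theory for actions of diagonalizable groups}, Invent. Math. \textbf{153} (2003), 1--44.

\bibitem[Was]{Was} A.~G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

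\end{thebibliography}

\end{document}
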